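\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\noindent{\LARGE\bf Relativistic Bose-Einstein condensates in perturbative algebraic Quantum Field Theory.\par}
\medskip
\noindent{\Large\bf A short proof of clustering and of the adiabatic limit.\par}
\bigskip
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}
We give a short proof of the theorem of Brunetti, Fredenhagen and Pinamonti on the existence of equilibrium states for a self-interacting complex scalar field over a condensate. At imaginary frequencies, the term by which the chemical potential couples the two components of the field is anti-Hermitian. Every Matsubara mode of the thermal two-point function is therefore dominated by a Yukawa potential, and no analysis of branch cuts is needed. A weighted $L^1$ inequality carries the decay from lines to graphs. The cluster estimate follows with the optimal mass and at complex times, and it yields the adiabatic limit together with the KMS condition.\par}

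\section{Introduction}

This paper concerns the removal of the spatial cutoff from the thermal state of a relativistic, self-interacting, charged scalar field in the presence of a Bose-Einstein condensate.

Fredenhagen and Lindner \cite{FL} carried Araki's perturbation theory of equilibrium states \cite{Araki} over to perturbative algebraic quantum field theory. Their state is a series of integrals of truncated correlation functions of the free theory, and the cutoff can be removed if these functions decay in spacelike directions. They obtained this decay for the massive Klein-Gordon field. The method was extended to the massless field, by means of the thermal mass, in \cite{DHP}, and to fermions in \cite{Galanda}.

The condensate was treated by Brunetti, Fredenhagen and Pinamonti \cite{BFP}. They expand the field around a classical solution and add a virtual mass to the linearized theory. Their construction rests on a cluster estimate and on the resulting adiabatic limit, Theorems 3.1 and 3.2 of \cite{BFP} (we follow the numbering of the arXiv version). The obstacle is that the frequencies of the linearized theory are nested square roots of the momentum. In \cite[Proposition D.2]{BFP}, their branch cuts are located in the complex momentum plane and the integrands are estimated along a contour made of five pieces. Each graph is moreover split into frequency sectors, four for every line.

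We prove both theorems without these steps. We expand the two-point function in a Fourier series in imaginary time. Each coefficient is the inverse of $\pp^2+\Lambda_\nu$, with a constant matrix $\Lambda_\nu$ whose Hermitian part is bounded below by $\nu^2+M_2^2$, where $M_2$ is the smaller mass. The heat kernel formula then bounds the coefficient by a Yukawa potential, and the series converges outside the light cone. Next, the amplitude of a graph is bounded by a product of norms, one for each line. Hence all lines can be estimated separately.

The estimate so obtained is stronger than that of \cite{BFP}, since it holds on the whole closed tube of complex times. This allows us to check directly that the limit is an equilibrium state. From earlier work we use the free theory and the interacting dynamics, but no decay estimate and no theorem on interacting states. The Goldstone theorem of \cite[Section 4]{BFP} is a separate statement and is not discussed here.

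Several ideas are borrowed. The expansion in graphs, the cyclic rotation of the vertices and the wave front set argument behind Proposition \ref{pr:graph} come from \cite{FL,BFP}. Matsubara frequencies \cite{Matsubara} and ordering along complex time contours are classical, see \cite{LW}. In the present framework the Matsubara expansion, with a real part in the time variable, was used in \cite{BDP} to derive graphical rules for the Klein-Gordon field. Our bound on the modes is an elementary case of the domination of semigroups \cite{HSU}. Positivity is read off from the lowest order, as in \cite{DF,HV}.

Section \ref{se:framework} describes the model and fixes the notion of equilibrium state. Section \ref{se:construction} contains the cluster estimate and the adiabatic limit. The two propositions on which they rest are proved in the appendix.

\section{The complex scalar field over a condensate}\label{se:framework}

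\subsection{Linearized theory and its KMS state}

Consider a complex field of mass $m$, with interaction $\frac\lambda4|\varphi|^4$ and chemical potential $\mu$, $\mu^2>m^2$. As in \cite{BFP}, write $\varphi=e^{-i\mu x^0}(\phi+\psi_1+i\psi_2)$ with $\lambda\phi^2=\mu^2-m^2$, and add a virtual mass $m_v>0$ to the quadratic Lagrangian. The linearized equation for $\psi=(\psi_1,\psi_2)$ is
\[
(\square-\mathsf M-2i\mu\sigma_2\partial_0)\psi=0,\qquad
\mathsf M=\begin{pmatrix}M_1^2&0\\0&M_2^2\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},
\]
with $M_1^2=2(\mu^2-m^2)+m_v^2$ and $M_2=m_v$. We only use that $\mu$ is real and $M_1>M_2>0$. The inverse temperature $\beta\in(0,\infty)$ is fixed, and constants may depend on all these parameters.

Up to a sign, the symbol of the equation is
\[
P(p_0,\pp)\doteq\pp^2+\mathsf M-p_0^2+2\mu p_0\sigma_2 .
\]
Its determinant is $p_0^4-(w_1^2+w_2^2+4\mu^2)p_0^2+w_1^2w_2^2$, where $w_a^2=\pp^2+M_a^2$. It has four real simple zeros $E\in\{\pm E_+,\pm E_-\}$, and $E_+^2-E_-^2\geq M_1^2-M_2^2$. Hence
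\begin{equation}\label{eq:fractions}
P(p_0,\pp)^{-1}=\sum_E\frac{Q_E(\pp)}{E-p_0},\qquad
Q_E=-\frac{\operatorname{adj}P}{\partial_{p_0}\det P}\bigg|_{p_0=E}.
\end{equation}
If $P(E,\pp)v=0$ with $v\ne0$, the scalar product with $v$ gives $E^2+2|\mu E|\geq\pp^2+M_2^2$. Together with \eqref{eq:fractions}, this shows that
\begin{equation}\label{eq:elementary}
|E|\geq c>0,\qquad |E|\geq|\pp|-|\mu|,\qquad \|Q_E(\pp)\|\leq C(1+|\pp|)^2 .
\end{equation}

The quasifree KMS state $\omega^\beta$ of the linearized theory has the two-point function $\omega^\beta(\psi_a(x)\psi_b(y))=W_{ab}(y-x)$, where
\begin{equation}\label{eq:W}
W(z,\xx)\doteq\int\frac{d^3\pp}{(2\pi)^3}\sum_E\frac{Q_E(\pp)}{1-e^{-\beta E}}\,e^{iEz-i\pp\cdot\xx}.
\end{equation}
As a distribution in $\xx$, this is continuous for $0\leq\im z\leq\beta$. In the open strip it is holomorphic in $z$ and smooth in $\xx$. Since $P(-p_0,\pp)=P(p_0,\pp)^{T}$, we have $Q_{-E}=-Q_E^{T}$, and therefore
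\begin{equation}\label{eq:reversal}
W_{ab}(z,\xx)=W_{ba}(i\beta-z,-\xx).
\end{equation}

\subsection{Observables and graphs}

The $*$-algebra $\A$ of the free theory is spanned by the monomials
\[
A=\int f(y_1,\dots,y_k)\,{:}\psi_{a_1}(y_1)\cdots\psi_{a_k}(y_k){:}\;d^{4k}y ,
\]
normal ordered with respect to $\omega^\beta$, with microcausal kernels $f$, see \cite{BDF,BFP}. This means that $f$ is a compactly supported distribution whose wave front set has no covector in $\overline V_+^{\,k}\cup\overline V_-^{\,k}$, where $\overline V_\pm$ are the closed light cones. Equivalently, $\hat f$ decreases rapidly in a conic neighbourhood of every nonzero point of this set \cite[Proposition 8.1.3]{Hormander}. Translations act by $\tau_{t,\xx}\psi(y)=\psi(y+(t,\xx))$, and $\tau_t\doteq\tau_{t,0}$.

Let $A_0,\dots,A_n$ be monomials with kernels $f_0,\dots,f_n$. A \emph{graph} $G$ is a pairing of all their arguments in which no monomial is paired with itself. A line $l$ thus starts at an argument $y_l$ of a vertex $l_-$ and ends at an argument $y_l'$ of a vertex $l_+>l_-$. Put $py=p_0y^0-\pp\cdot\mathbf y$, and let $\kappa_l(y)=\int e^{ipy}\hat\kappa_l(dp)$ be tempered distributions whose Fourier transforms are measures. Whenever the integral converges absolutely, we define
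\begin{equation}\label{eq:I}
I_G(\kappa)\doteq\int\Psi_G(p)\prod_l\hat\kappa_l(dp_l),\qquad
\Psi_G(p)\doteq\Big\langle f_0\otimes\dots\otimes f_n,\prod_le^{ip_l(y_l'-y_l)}\Big\rangle .
\end{equation}
This is the pairing of $f_0\otimes\dots\otimes f_n$ with $\prod_l\kappa_l(y'_l-y_l)$, written in momentum space. Wick's theorem reads
\[
\omega^\beta\big(\tau_{z_0,\xx_0}(A_0)\cdots\tau_{z_n,\xx_n}(A_n)\big)=\sum_GF_G(z,\xx),\qquad z\in\RR^{n+1},
\]
where $F_G(z,\xx)\doteq I_G(\kappa)$, and $\kappa_l(y)$ is the appropriate matrix element of
\begin{equation}\label{eq:lines}
W(\zeta_l+y^0,\av_l+\mathbf y),\qquad \zeta_l\doteq z_{l_+}-z_{l_-},\quad \av_l\doteq\xx_{l_+}-\xx_{l_-}.
\end{equation}
The truncated function $\omega^\beta_T$ is the sum over the connected graphs.

\subsection{Interacting dynamics and equilibrium states}

The interaction consists of the cubic and quartic terms and of the term which compensates the virtual mass. All of them have positive order in a formal parameter $g$, and statements on interacting quantities are meant order by order in $g$.

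We recall the outcome of causal perturbation theory \cite[Section 3]{FL}, \cite[Section 2]{BFP}. The interaction is switched on smoothly before a time slice $\Sigma_\epsilon$. The interacting algebras $\A_I(\mathcal O)$, $\mathcal O\subset\Sigma_\epsilon$, are then subalgebras of $\A[[g]]$. The time averaged interaction Hamiltonian density at the origin, with the spatial cutoff removed, is an element $K=K^*\in g\A[[g]]$. For $h\in C_0^\infty(\RR^3)$ with $0\leq h\leq1$, put
\begin{equation}\label{eq:U}
H_h\doteq\int h(\xx)\tau_{0,\xx}(K)\,d^3\xx,\qquad
U(z,z')\doteq\sum_{n\geq0}i^n\int\tau_{s_1}(H_h)\cdots\tau_{s_n}(H_h)\,d^ns ,
\end{equation}
where $s_1,\dots,s_n$ lie in this order on the oriented segment from $z$ to $z'$. For real arguments, $U(t,t')\in\A[[g]]$ is unitary and $U(t,t')U(t',t'')=U(t,t'')$. The dynamics with cutoff is
\[
\tau^h_t(A)\doteq U(0,t)\tau_t(A)U(t,0).
\]
We write $h\to1$ when $h$ equals $1$ on a ball around the origin whose radius tends to infinity. The coefficients of $\tau_t^h(A)$ are integrals of nested commutators of $\tau_t(A)$ with translates of $K$. By locality, each of them is eventually independent of $h$. The limit $\tau^V_t$ is the interacting time evolution.

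A \emph{state} on $\A[[g]]$ is a normalized $\CC[[g]]$-linear functional $\omega$ such that $\omega(A^*A)$ is either zero or a real series whose leading term is positive and of even order. To formulate the KMS condition, let
\[
\T_n\doteq\{z\in\CC^{n+1}\,|\,\im z_0\leq\dots\leq\im z_n\leq\im z_0+\beta\}.
\]
We call a function \emph{analytic on} $\T_n$ if it is continuous there and holomorphic in the interior. A state $\omega$ is an \emph{equilibrium state} if the functions $\omega(\tau^V_{t_0}(A_0)\cdots\tau^V_{t_n}(A_n))$ depend only on time differences and have analytic extensions $\Omega_{A_0,\dots,A_n}$ to $\T_n$ which are \emph{cyclic}, namely
\[
\Omega_{A_0,\dots,A_n}(z_0,\dots,z_n)=\Omega_{A_1,\dots,A_n,A_0}(z_1,\dots,z_n,z_0+i\beta).
\]
The case $n=1$ is the KMS condition as stated in \cite[Section 2.2]{BFP}.\footnote{Definition 1 of \cite{FL} also asks for boundedness in the real times. Without spatial cutoff this cannot be expected order by order, since already the expansion of $e^{it\sqrt{\pp^2+m^2+g}}$ produces arbitrary powers of $t$; compare \cite{GPS}. We prove polynomial bounds.}

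\section{Construction of the interacting state}\label{se:construction}

\subsection{Cluster estimates}

We measure a line by the norms
\begin{equation}\label{eq:norm}
\|\kappa\|_N\doteq\int\frac{(1+d(p))^N}{(1+|p|)^6}\,|\hat\kappa|(dp),\qquad d(p)\doteq(|\pp|-p_0)_+ ,
\end{equation}
where $x_+=\max(x,0)$. The weight $d$ vanishes exactly on $\overline V_+$. Proposition \ref{pr:graph} shows that $|I_G(\kappa)|\leq C\prod_l\|\kappa_l\|_N$ for some $N$, so it remains to estimate single lines.

\begin{theorem}\label{th:cluster} (Cluster estimate).
Every amplitude $F_G$ extends to a continuous function on $\T_n\times\RR^{3(n+1)}$ which is analytic in $z$ and depends only on the differences $\zeta_l,\av_l$. It is cyclic: its value does not change if the vertex $0$ is moved to the last position and $z_0$ is replaced by $z_0+i\beta$. On the whole domain,
\begin{equation}\label{eq:graphbound}
|F_G(z,\xx)|\leq C\prod_l e^{-M_2(|\av_l|-|\re\zeta_l|)_+}.
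\end{equation}
In particular, for $A_0,\dots,A_n\in\A$, $n\geq1$, there is a constant $C$ such that
\begin{equation}\label{eq:cluster}
\big|\omega_T^\beta\big(A_0;\tau_{iu_1,\xx_1}(A_1);\dots;\tau_{iu_n,\xx_n}(A_n)\big)\big|\leq Ce^{-\frac{M_2}{\sqrt n}r},\qquad r=\Big(\sum_i|\xx_i|^2\Big)^{1/2},
\end{equation}
for all $\xx_i\in\RR^3$ and all $0\leq u_1\leq\dots\leq u_n\leq\beta$.
\end{theorem}

\begin{proof}
Fix $\beta'<\beta$ and suppose first that $\im(z_n-z_0)\leq\beta'$, so that $0\leq\im\zeta_l\leq\beta'$ for every line. By \eqref{eq:W}, the measure $\hat\kappa_l$ lives on the four shells $p_0=E$. By \eqref{eq:elementary}, its density with respect to $d^3\pp$ is at most
\[
C(1+|\pp|)^2\quad\text{if }E>0,\qquad C(1+|\pp|)^2e^{-(\beta-\beta')|\pp|}\quad\text{if }E<0 ,
\]
and $d(p)\leq|\mu|$ on the shells with $E>0$. Thus all the $\hat\kappa_l$ are dominated by one measure, independent of $z$ and $\xx$, for which every norm \eqref{eq:norm} is finite. By Proposition \ref{pr:graph} and dominated convergence, \eqref{eq:I} defines a function which is continuous for $\im(z_n-z_0)<\beta$ and holomorphic in the interior of $\T_n$.

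Let $B_R\subset\RR^4$ be an open ball around the origin containing the supports of the $A_i$. Choose $\theta\in C_0^\infty(B_{3R})$ equal to $1$ on $B_{2R}$, and put $\delta_l\doteq|\av_l|-|\re\zeta_l|$. If $\delta_l\geq6R+2$, we replace $\kappa_l$ by $\theta\kappa_l$. By Proposition \ref{pr:decay}, this is a test function with fixed support, each derivative of which is $O(e^{-M_2\delta_l})$. Hence
\[
\|\theta\kappa_l\|_N\leq Ce^{-M_2\delta_l}.
\]
For the other lines, $\|\kappa_l\|_N\leq C\leq C'e^{-M_2(\delta_l)_+}$. By Proposition \ref{pr:graph}, the replacement does not change the amplitude, and \eqref{eq:graphbound} follows for $\im(z_n-z_0)\leq\beta'$.

In the interior of $\T_n$ all lines are smooth functions, and cyclicity is \eqref{eq:reversal} applied to the lines at the vertex $0$. The $n+1$ numbers
\[
\im(z_1-z_0),\ \dots,\ \im(z_n-z_{n-1}),\ \beta-\im(z_n-z_0)
\]
add up to $\beta$, so one of them is at least $\beta/(n+1)$. Cyclic moves bring it to the last place and leave every $\delta_l$ unchanged. The preceding argument, applied to the $n+1$ rotations of $G$, therefore gives continuous extensions to relatively open sets which cover $\T_n$. These agree on the dense interior. Taking $\beta'=\beta n/(n+1)$, we get \eqref{eq:graphbound} everywhere.

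Finally, for a connected graph with $\xx_0=0$ we have $\sum_l|\av_l|\geq\max_i|\xx_i|\geq r/\sqrt n$. This gives \eqref{eq:cluster}.
\end{proof}

Estimate \eqref{eq:cluster} is Theorem 3.1 of \cite{BFP}, without the restrictions on $r$ and on $\beta-u_n$. The mass is written $m$ in that statement and $M_-$ in its proof, and $M_-$ equals our $M_2$. It cannot be increased: by the proof of Proposition \ref{pr:decay}, $\int_0^\beta W_{22}(iu,\xx)\,du=e^{-M_2|\xx|}/(4\pi|\xx|)$.

\subsection{The adiabatic limit}

Theorem \ref{th:cluster} gives a meaning to $\tau_z$ and to $U(z,z')$ with complex arguments inside $\omega^\beta$, provided that the times lie in a tube $\T_n$. Two elementary facts will be used.
\begin{itemize}
\item[(i)] A function analytic on $\T_n$ remains holomorphic after composition with a complex affine map with values in $\T_n$. Indeed, $\T_n$ is convex, so the map can be approximated by affine maps into the interior.
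\item[(ii)] A function which is continuous on a closed strip and holomorphic inside is determined by its values on one edge.
\end{itemize}
Thus an identity between expectation values which holds for real values of one time variable persists when that variable is continued to imaginary part $\pm\beta$, as long as the times stay in the tube.

The next statement contains Theorem 3.2 of \cite{BFP}. The factor $(-1)^n$, which is not displayed there, can be absorbed into the sign of $K$.

\begin{theorem}\label{th:adiabatic} (Adiabatic limit).
For every $A\in\A[[g]]$, and in particular for $A\in\A_I(\mathcal O)$ with $\mathcal O\subset\Sigma_\epsilon$, the limit
\begin{multline}\label{eq:state}
\omega^{\beta,V}(A)\doteq\lim_{h\to1}\sum_{n\geq0}(-1)^n\int_{0\leq u_1\leq\dots\leq u_n\leq\beta}d^nu\int_{\RR^{3n}}d^{3n}\xx\;h(\xx_1)\cdots h(\xx_n)\\
\times\omega_T^\beta\big(A;\tau_{iu_1,\xx_1}(K);\dots;\tau_{iu_n,\xx_n}(K)\big)
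\end{multline}
exists at each order in $g$ and defines an equilibrium state for $\tau^V$. At each order, its correlation functions are polynomially bounded on the tubes.
\end{theorem}

\begin{proof}
\emph{Expansion at finite cutoff.} Put
\[
\omega_h(A)\doteq\frac{\omega^\beta(A\,U(0,i\beta))}{\omega^\beta(U(0,i\beta))}.
\]
For real $t_0,\dots,t_k$, let $X\doteq\tau_{t_0}(A_0)U(t_0,t_1)\cdots U(t_{k-1},t_k)\tau_{t_k}(A_k)$. Then
\begin{equation}\label{eq:contour}
\begin{aligned}
\omega^\beta\big(\tau^h_{t_0}(A_0)\cdots\tau^h_{t_k}(A_k)U(0,i\beta)\big)
&=\omega^\beta\big(U(0,t_0)\,X\,U(t_k,i\beta)\big)\\
&=\omega^\beta\big(X\,U(t_k,i\beta)U(i\beta,t_0+i\beta)\big)\\
&=\omega^\beta\big(X\,U(t_k,t_0+i\beta)\big).
\end{aligned}
\end{equation}
The second equality is cyclicity. The first and the third hold when $i\beta$ is replaced by a real number, and they extend by (i) and (ii).

For $z\in\T_k$, let $\gamma$ be the polygonal path through $z_0,\dots,z_k,z_0+i\beta$, with each side parametrized linearly. Define
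\begin{equation}\label{eq:Omega}
\Omega_h(z)\doteq\sum_{n\geq0}\frac{i^n}{n!}\int_{\gamma^n}d^ns\int_{\RR^{3n}}d^{3n}\xx\;h(\xx_1)\cdots h(\xx_n)\,{\sum_G}'F_G .
\end{equation}
Here the vertices are the $A_j$ at $(z_j,0)$ and $n$ copies of $K$ at $(s_i,\xx_i)$, expanded in monomials and ordered along $\gamma$. The prime restricts the sum to graphs in which every connected component contains some $A_j$. At each order in $g$ only finitely many terms contribute.

For $z=t$ real, the same expression without the prime is the last line of \eqref{eq:contour}. Split each graph into the components which contain some $A_j$ and those which do not. The amplitude factorizes, and the choices of the copies of $K$ in the two parts are counted by a binomial coefficient. Hence the unrestricted sum is $\Omega_h(t)$ times the sum over all graphs made of copies of $K$ alone. By \eqref{eq:contour} with $A_j=1$, the latter equals $\omega^\beta(U(0,i\beta))$. Therefore
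\begin{equation}\label{eq:identify}
\Omega_h(t_0,\dots,t_k)=\omega_h\big(\tau^h_{t_0}(A_0)\cdots\tau^h_{t_k}(A_k)\big).
\end{equation}
For $k=0$ and $t_0=0$, \eqref{eq:Omega} is the series in \eqref{eq:state}.

By Theorem \ref{th:cluster} and (i), $\Omega_h$ is analytic on $\T_k$ and depends only on time differences. It is also cyclic, as one sees by moving $A_0$ and the vertices on the first side of $\gamma$ to the end.

\emph{Removal of the cutoff.} Suppose that $|\re(z_i-z_j)|\leq T$ for all $i,j$. In a graph occurring in \eqref{eq:Omega}, choose $n$ lines forming a forest which joins every copy of $K$ to one of the $A_j$. Their vectors $\av_l$ can replace $\xx_1,\dots,\xx_n$ as integration variables, with unit Jacobian. By \eqref{eq:graphbound},
\[
|F_G|\leq C\prod_{l\text{ in the forest}}e^{-M_2(|\av_l|-T)_+}.
\]
The integral of the right hand side is $O((1+T)^{3n})$, and $\gamma$ has length $O(1+T)$. Thus $\Omega_h$ converges as $h\to1$, uniformly for bounded $T$. The limit $\Omega$ is analytic, cyclic and polynomially bounded, and depends only on time differences.

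The case $k=0$ shows that $\omega^{\beta,V}=\lim\omega_h$ exists. Each coefficient of $\tau^h_{t_j}(A_j)$ eventually equals that of $\tau^V_{t_j}(A_j)$. So \eqref{eq:identify} gives
\[
\Omega(t_0,\dots,t_k)=\omega^{\beta,V}\big(\tau^V_{t_0}(A_0)\cdots\tau^V_{t_k}(A_k)\big),
\]
which proves the KMS condition.

\emph{Positivity.} By cyclicity, $\omega^\beta(A\,U(0,i\beta))=\omega^\beta(U(-i\beta,0)A)$. Together with (ii), this has two consequences. First, $U(0,s)^*=U(s,0)$ for real $s$, hence $\omega_h(A^*)=\overline{\omega_h(A)}$. Second, let $Z\in\A$ satisfy $\omega^\beta(Z^*Z)=0$. The Cauchy-Schwarz inequality gives $\omega^\beta(U(s,0)BZ)=0$ for real $s$ and all $B\in\A[[g]]$, hence $\omega_h(BZ)=0$ and $\omega_h(Z^*B)=0$. Both properties pass to $\omega^{\beta,V}$, and so does the normalization.

Now let $A=\sum_jg^jA^{(j)}$, and let $k$ be the first index with $\omega^\beta(A^{(k)*}A^{(k)})>0$. By the second property the lower coefficients of $A$ can be dropped, so that
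\[
\omega^{\beta,V}(A^*A)=g^{2k}\big(\omega^\beta(A^{(k)*}A^{(k)})+O(g)\big).
\]
This series is real by the first property. If there is no such $k$, it vanishes. Hence $\omega^{\beta,V}$ is a state. The second property also shows that it annihilates the ideal of the free field equation, so that it descends to the on shell algebra.
\end{proof}

\appendix

\section{Two technical propositions}

The first proposition is a quantitative form of the fact that microcausal functionals can be multiplied.

\begin{proposition}\label{pr:graph}
Let $G$ be a graph on monomials supported in the open ball $B_R$. There are constants $N$ and $C$ such that
\[
\int|\Psi_G(p)|\prod_l|\hat\kappa_l|(dp_l)\leq C\prod_l\|\kappa_l\|_N .
\]
If these norms are finite, $I_G(\kappa)$ depends only on the restrictions of the $\kappa_l$ to $B_{2R}$.
\end{proposition}

\begin{proof}
Let $L\geq1$ be the number of lines. The function $\Psi_G$ is the product of the $\hat f_i$, evaluated at $p_l$ in the argument where $l$ ends and at $-p_l$ in the argument where it starts. Each factor is polynomially bounded, so $|\Psi_G(p)|\leq C(1+|p|)^{N_0}$ for some $N_0\geq0$.

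Take $q\in\overline V_+^{\,L}$ with $q\neq0$, and let $i$ be the first vertex met by a line with $q_l\neq0$. The lines ending at $i$ start at earlier vertices, so they carry zero momentum. Hence the argument of $\hat f_i$ at $q$ is nonzero and has all its components in $\overline V_-$. By microcausality, $\hat f_i$, and with it $\Psi_G$, decreases rapidly in a conic neighbourhood of $q$.

By compactness of the unit sphere, there is $\varepsilon>0$ such that $\Psi_G$ decreases rapidly on the cone $\sum_ld(p_l)\leq\varepsilon|p|$. Outside this cone, $1+|p|\leq C\prod_l(1+d(p_l))$. In both regions, with $N=N_0+6L$,
\[
|\Psi_G(p)|\leq C(1+|p|)^{-6L}\prod_l(1+d(p_l))^N\leq C\prod_l\frac{(1+d(p_l))^N}{(1+|p_l|)^6}.
\]
This proves the inequality.

For smooth kernels, the last assertion follows from Parseval's formula. In general, convolve the $f_i$ with a compactly supported approximate identity. The supports eventually stay in $B_R$, and $\Psi_G$ is multiplied by uniformly bounded functions which tend to $1$. The assertion follows by dominated convergence.
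\end{proof}

The second proposition gives the decay of the two-point function.

\begin{proposition}\label{pr:decay}
In the region $|\xx|>|\re z|+1$, $0\leq\im z\leq\beta$, the distribution $W$ is a smooth function. For every multi-index $\alpha$,
\[
\|\partial^\alpha W(z,\xx)\|\leq C_\alpha\,e^{-M_2(|\xx|-|\re z|)}\qquad\text{if }|\xx|\geq|\re z|+2 .
\]
\end{proposition}

\begin{proof}
For $\nu\in\frac{2\pi}\beta\mathbb Z$, let $Y_\nu\doteq\int_0^\beta e^{i\nu u}\,W(iu,\cdot)\,du$. Since
\[
\int_0^\beta\frac{e^{i\nu u}e^{-Eu}}{1-e^{-\beta E}}\,du=\frac1{E-i\nu},
\]
equations \eqref{eq:W} and \eqref{eq:fractions} show that the spatial Fourier transform of $Y_\nu$ is
\[
P(i\nu,\pp)^{-1}=(\pp^2+\Lambda_\nu)^{-1},\qquad \Lambda_\nu\doteq\mathsf M+\nu^2+2i\mu\nu\sigma_2 .
\]
The last term of $\Lambda_\nu$ is anti-Hermitian. With $m_\nu^2\doteq\nu^2+M_2^2$, we thus have $\re\langle v,\Lambda_\nu v\rangle\geq m_\nu^2|v|^2$. Differentiating $|e^{-s\Lambda_\nu}v|^2$ gives $\|e^{-s\Lambda_\nu}\|\leq e^{-sm_\nu^2}$ for $s\geq0$. Therefore $(\pp^2+\Lambda_\nu)^{-1}=\int_0^\infty e^{-s\pp^2}e^{-s\Lambda_\nu}ds$, and
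\[
Y_\nu(\ww)=\int_0^\infty\frac{e^{-\ww\cdot\ww/4s}}{(4\pi s)^{3/2}}\,e^{-s\Lambda_\nu}\,ds .
\]
This formula extends $Y_\nu$ holomorphically to all $\ww\in\CC^3$ with $\rho^2\doteq|\re\ww|^2-|\im\ww|^2>0$, and
\[
\|Y_\nu(\ww)\|\leq\int_0^\infty\frac{e^{-\rho^2/4s-sm_\nu^2}}{(4\pi s)^{3/2}}\,ds=\frac{e^{-m_\nu\rho}}{4\pi\rho}.
\]

Consider the open set of $(z,\ww)\in\CC^4$ on which $\delta\doteq|\re\ww|-|\im\ww|-|\re z|>1$. There $\rho\geq|\re z|+\delta$, and hence
\[
\|e^{-\nu z}Y_\nu(\ww)\|\leq e^{-m_\nu\delta}\leq e^{-|\nu|}\,e^{-M_2(\delta-1)}.
\]
So the series
\[
\widetilde W(z,\ww)\doteq\frac1\beta\sum_\nu e^{-\nu z}\,Y_\nu(\ww)
\]
defines a holomorphic function on this set, bounded by $Ce^{-M_2\delta}$. Cauchy's estimates on polydiscs of fixed radius give the asserted bounds for $\widetilde W$.

It remains to identify $\widetilde W$ with $W$. Fix $T>0$, and integrate both against a test function supported in $\{|\xx|>T+1\}$. The two resulting functions of $z$ are continuous on the rectangle $|\re z|<T$, $0\leq\im z\leq\beta$, and holomorphic inside it. On the segment $i[0,\beta]$ they have the same Fourier coefficients. Hence they agree on this segment, and then on the whole rectangle.
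\end{proof}

\end{document}
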